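# Spillway: Improving the Construction Time of Succinct Retrieval to Linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** A retrieval data structure stores one bit for each of $n$ keys without storing the keys. It needs at least $n$ bits. Constant query time is known to be possible with $O(\log n)$ redundant bits, but the construction takes quadratic time. Partitioning the keys speeds up the construction and increases the redundancy by the same factor. It has been open whether linear, or even near-linear, construction time allows $n^{1-\Omega(1)}$ redundant bits with constant query time.

We present Spillway, which answers this question. It has constant worst-case query time, $O(n)$ expected construction time and $O(n^{0.136})$ redundant bits. It can also reach $O(\log n)$ redundant bits in time $O(n^{1.186})$. Both bounds assume random hash functions. Without that assumption we obtain $O(n^{0.54})$ redundant bits in linear time. The technique builds on the idea of MorphisHash that a vector which may be chosen freely from an affine subspace can be replaced by a smaller retrieval structure.

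## 1 Introduction

Given a set $S$ of $n$ keys and a function $f: S\to\mathbb F_2$, a *retrieval data structure* returns $f(k)$ for every $k\in S$. On other inputs it may return anything. Retrieval is a basic building block of static filters [5, 21] and of perfect hash functions [4, 16]. At least $n$ bits are required, and the number of additional bits is the *redundancy*.

Constructions are compared by redundancy, query time and construction time. The trade-off between the first two is well understood [7, 13]. The third has remained an obstacle. To our knowledge, in every previous structure with constant query time, the product of redundancy and construction time is at least $n^2/\operatorname{polylog} n$.

**MorphisHash.** Our starting point is Hermann's MorphisHash [11], a technique for minimal perfect hashing. It has to store an orientation $y$ of a graph, and several orientations are acceptable. These form the solution space of a linear system $Ay=d$. MorphisHash substitutes the output $y=Hx$ of a retrieval structure and solves $AHx=d$. The vector $x$ can be shorter than $y$ by about the dimension of the solution space. This saves $\Theta(\log n)$ bits in an instance of size $n$.

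**Contribution.** We apply this substitution to retrieval itself, and use it to save time. The keys are hashed to blocks. A block with $s$ keys stores slightly fewer than $s$ bits and has roughly $\sqrt s$ further variables, its *tail*. The tails for which the block is solvable form an affine subspace. We let smaller retrieval structures generate the tails, one coordinate at a time across all blocks. No bit is lost in this step, and the combined linear system is never formed.

Ordinary partitioning turns one problem of size $n$ into $\rho$ problems of size $n/\rho$. Our step, applied repeatedly, turns it into about $\rho$ problems of size $n/\rho^2$. Two further ingredients keep the query time constant and make the construction linear. Table 1 shows the outcome, and Theorem 12 gives the full trade-off.

| Method | Construction time | Redundancy (bits) |
|---|---|---|
| Peeling [4, 24] | $O(n)$ | $\Theta(n)$ |
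| Table lookup [21] | $O(n)$ | $n/(\log n)^{\Theta(1)}$ |
| BuRR with width $\Theta(\log n)$ [8] | $O(n\log n)$ | $O(n\log\log n/\log^2 n)$ |
| Two blocks per row [7] | $\tilde O(n^2)$ | $O(\log n)$ |
| The same with $\rho$ parts | $\tilde O(n^2/\rho)$ | $\tilde O(\rho)$ |
| **Spillway** | $O(n)$ | $O(n^{0.136})$ |
| **Spillway** | $O(n^{1.186})$ | $O(\log n)$ |

*Table 1: One-bit retrieval with constant query time, given random hash functions.*

**Model.** We use a word RAM with $\Theta(\log n)$-bit words and a parity instruction. A table of $n^{0.1}$ bits can replace that instruction. Except in Section 5, fully random hash functions are available for free, as in [7, 8, 11]. Throughout, $n$ is sufficiently large and
$$w=\lceil\log_2 n\rceil,\qquad \lambda=4w,\qquad \varepsilon=1/1280,\qquad C=(32/\varepsilon)^2 .$$
We fix $\omega\in(2,2.5]$ such that $k\times k$ matrices over $\mathbb F_2$ can be multiplied in time $O(k^\omega)$. Echelon forms can then be computed in the same time [15]. One may take $\omega=2.3714$ [1].

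**Outline.** Section 2 reviews related work. Section 3 describes Spillway and Section 4 analyzes it. Section 5 removes the hashing assumption, and Section 6 concludes. Appendix A gives consequences for filters and erasure codes.

## 2 Related Work

We summarize the main approaches to retrieval and name the sources of the ideas we use.

**Peeling.** If each key reads a few random bits and the load is low enough, the linear system can be solved greedily [4]. Spatial coupling raises the admissible load [24]. Recent work improves the practical performance of this approach [17, 23]. With a constant number of bit probes the redundancy stays linear.

**Gaussian Elimination.** Dietzfelbinger and Pagh [5] and Porat [21] solve general random systems, and obtain linear time by treating tiny subproblems with lookup tables. Dietzfelbinger and Walzer [7] let each key read two runs of $O(\log n)$ bits and reach $O(\log n)$ redundancy. We use lookup tables, and our equations have the shape of theirs.

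**BuRR.** Bumped ribbon retrieval [8] overloads a band system and moves the excess keys to a further structure. It stores which keys were moved, and this accounts for most of its redundancy. We also overload, but a query never learns which equations were in excess.

**Augmented Retrieval.** Hu et al. [14] absorb load fluctuations with a tree whose nodes have roughly the square root of the size of their subtrees. They keep the rows sparse with the help of other stored data, see also [13]. Our tree blocks and link equations follow these two ideas. We solve tree blocks by nested dissection [2, 18].

**Polar Codes.** Processing the $i$-th coordinates of many blocks together is the principle of successive cancellation decoding [3]. The fact that only about $\sqrt s$ out of $s$ coordinates need further treatment underlies polar codes with large kernels [9].

## 3 Spillway

A *block* is a linear system $Ax+Ty=v$ over $\mathbb F_2$ with one equation per key. The left side of an equation is determined by hashing the key, and the right side is the value of the key. The vector $x\in\mathbb F_2^m$ is stored. The tail $y\in\mathbb F_2^\ell$ is not. A block is *exact* if $A$ has full column rank and $(A\,|\,T)$ has full row rank.

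**Lemma 1.** *An exact block with $E$ equations has a set of $E-m$ tail indices, called stuck, with the following property. A solution $x$ exists for $y$ if and only if each stuck $y_i$ equals a certain affine function of $y_1,\dots,y_{i-1}$. The set of stuck indices does not depend on $v$.*

*Proof.* Let the $E-m$ rows of $P$ be a basis of the left kernel of $A$. A solution exists if and only if $PTy=Pv$. The rows of $PT$ are independent because those of $(A\,|\,T)$ are. Row operations make their last nonzero positions distinct. These positions are the stuck indices. ∎

**Spilling.** An *instance* consists of blocks with the same $m$ and $\ell$. It has $\ell$ child instances and is built as follows.

1. For $i=1,\dots,\ell$ in this order:
   - Child $i$ *inherits* as keys the numbers of the blocks in which $i$ is stuck. Their values are the required values of $y_i$.
   - Child $i$ is built recursively.
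   - In every block, $y_i$ is defined as the answer of child $i$ for the number of that block.
2. Each block is solved for $x$.

If $i$ is not stuck in a block, then the child returns an arbitrary bit. By Lemma 1 this is harmless. A block with $E$ equations stores $m$ bits and passes on exactly $E-m$ keys. The only cost is a header of $O(w)$ bits per instance, holding $m$, the number of blocks and a start address. Each instance uses its own hash functions.

**Tree Blocks.** We need blocks that are exact with a short tail and can be solved quickly. They are based on the following expanders of Margulis, Gabber and Galil.

**Lemma 2** ([12, Theorems 4.11 and 8.2]). *For every $k$ there is an 8-regular multigraph on $k^2$ vertices in which every set $X$ of at most half the vertices has at least $|X|/3$ outgoing edges. Neighbors can be computed with $O(1)$ arithmetic operations.*

Take a complete 16-ary tree of height $h$. A node of height $j$ consists of $4^j$ *cells*, connected as in Lemma 2. In addition, cell $c$ of the $t$-th child of a node has a *vertical* edge to cell $4c+(t\bmod 4)$ of that node. Each cell has at most 5 vertical edges. We add loops so that each cell has exactly 13 incident edges, its *ports*. The graph is connected, and its number of cells $V$ satisfies $16^h\le V\le\frac43 16^h$.

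We number the cells from the root downwards, and from left to right within each height. Cell $c$ holds the bits of $x$ from position $\lfloor cm/V\rfloor$ to position $\lfloor (c+1)m/V\rfloor-1$. There are two kinds of equations.

- A *regular* equation has a random *home* cell and a random port of that cell. It has independent uniform coefficients on the cells at the ends of this edge. It does not read the tail.
- A *link* equation has its home in a cell of the root and has uniform coefficients on that cell. Each root cell owns $w^3$ tail bits, and the equation reads a random one of these. Thus $\ell=w^34^h$.

**The Cascade.** If inherited keys read tails, a query might have to descend through the whole recursion. We avoid this by giving every instance some input keys of its own. Only these produce link equations.

Let the input have $N\le n$ keys, padded with dummy keys so that $N\ge w^5$. Let $H$ be the largest integer with $3C\lambda\,16^H\le N$. In Section 4.2 we choose integers
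$$0=H_0<H_1<\dots<H_d\le H_{d+1}=H .$$
An instance on level $i$ consists of $16^{H-H_{i+1}}$ tree blocks of height $h_i=H_{i+1}-H_i$. Level 0 has one instance, so level $i$ has $R_i=w^{3i}4^{H_i}$ instances. An instance on the last level $d$ is a single block without tail and without link equations.

Every cell of the cascade has 640 regular *tickets*. Every root cell on a level $i<d$ has one additional link ticket. Each input key is hashed to a uniformly random ticket and produces an equation of that kind with that home. Each inherited key produces a regular equation whose home is uniform among the cells of its instance.

Let $\mu$ be the expected number of input keys per ticket. The *load* $W$ of an instance is $640\mu$ plus its number of inherited keys per cell. On levels $i<d$ we set
$$m=\lfloor WV+\varepsilon W4^{h_i}\rfloor .$$
The regular equations alone then underload a block, and together with the link equations they overload it. On level $d$, a block with $E$ equations gets $m=E+\lambda$.

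A query evaluates the left side of its equation. A regular equation reads at most two cells. A link equation reads one cell and evaluates one regular equation in a child.

**Chains.** The cascade spends at least polylogarithmic time per key. To obtain linear time, we first shrink the input by spilling with a second type of block.

Let $L=w^3$ and $b=\lceil w^{1/3}\rceil$. Choose $h$ with $4^h=\Theta(w^{1/9})$, and let $V$ be the number of cells for this height. For $N\ge w^5$ keys we use $K=\lfloor N/((L+1)C\lambda V)\rfloor$ blocks called *chains*, with load
$$W=\frac{N}{K(L+1)V}\in[C\lambda,2C\lambda].$$
A chain stores vectors $x_1,\dots,x_L$. Their common length $m'$ is the smallest multiple of $b$ that is at least $WV-\varepsilon W4^h$. Each vector is divided into the cells of a tree block. Independently of this, it is also divided into *slots* of $b$ bits.

A key is hashed to a chain and to a *layer* $j\in\{0,\dots,L\}$. The left side of its equation is the sum of the following parts.

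1. The left side of a regular equation on $x_j$, or on $x_1$ if $j=0$.
2. If $1\le j<L$, uniform coefficients on a random slot of $x_{j+1}$.
3. One random tail bit among $w^{20}$ bits reserved for layer $j$. The tail is ordered by layer.

This system is block triangular in two ways. We use the backward order to prove that it is exact with very high probability. We use the forward order, in which only slots have to be solved, to solve it quickly in the typical case.

## 4 Analysis

The analysis has three parts. We first determine the rank of a tree block. We then bound the space and time of the cascade. Finally, we combine the cascade with chains.

### 4.1 The Rank of a Tree Block

For a set $J$ of cells, let $\partial J$ be the set of edges leaving $J$. For a function $g$ on the cells, write $g(J)=\sum_{c\in J}g(c)$, and let $g_{\rm all}$ be the sum over all cells. The first lemma controls all sets of cells through single cells and subtrees.

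**Lemma 3.** *Suppose that $|g(c)|\le a$ for every cell $c$, and that $|g(U)|\le a4^j$ whenever $U$ is the set of cells of a subtree of height $j$. Then for every $J$ there is $\chi\in\{0,1\}$ with $|g(J)-\chi g_{\rm all}|\le 19a|\partial J|$.*

*Proof.* For a node $\nu$, let $\chi_\nu=1$ if $J$ contains more than half of its cells, and let $\chi_\nu=0$ otherwise. Let $J'$ be the union of the nodes with $\chi_\nu=1$. Call a cell *deviant* if it lies in exactly one of $J$ and $J'$, and let $r$ be the number of deviant cells. Applying Lemma 2 in each node gives $r\le3|\partial J|$. Moreover, $|g(J)-g(J')|\le ar$.

Let $U_\nu$ be the set of cells in the subtree of $\nu$. Telescoping along the path to the root gives
$$g(J')=\chi_{\rm root}\,g_{\rm all}+\sum_{\nu\ne{\rm root}}(\chi_\nu-\chi_{{\rm parent}(\nu)})\,g(U_\nu).$$
Consider a node of height $j$ with a nonzero term. Each of the $4^j$ edges to its parent lies in $\partial J$ or has a deviant endpoint. A cell has at most 5 vertical edges, so the absolute value of the sum is at most $a(|\partial J|+5r)$. The total error is at most $a(|\partial J|+6r)\le19a|\partial J|$. ∎

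Call a tree block *balanced* with load $W\ge C\lambda$ if the following holds.

- For each subtree $U$ of height $j$, the number of regular equations with home in $U$ is within $\varepsilon W4^j/8$ of $W|U|$. The same holds with $j=0$ for each single cell.
- Each port is used by at least $W/14$ regular equations.

**Lemma 4.** *Fix the homes and ports of a balanced tree block with $|m-WV|\le\varepsilon W4^h$. For each root cell, add at most $\frac94\varepsilon W$ equations with uniform coefficients on that cell only. Let $A$ be the resulting $E\times m$ matrix. With probability $1-O(V2^{-\lambda})$ over the coefficients:*

1. *If $E\ge m+\lambda$, then $A$ has full column rank.*
2. *If $E\le m-\lambda$, then $A$ has full row rank.*

*Proof.* Let $m(J)$ be the number of bits in the cells of $J$. Let $g(c)$ be the number of equations with home $c$ minus $m(\{c\})$. Then $g_{\rm all}=E-m$.

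A subtree $U$ of height $j$ consists of $j+1$ intervals of cell numbers. Hence
$$\big|m(U)-W|U|\big|\le \varepsilon W4^h\cdot\tfrac43 16^{j-h}+j+1\le\tfrac32\varepsilon W4^j .$$
For a single cell the difference is at most $\varepsilon W+1$. Since $\frac18+\frac94+\frac32\le4$, Lemma 3 applies with $a=4\varepsilon W$. Note that $19a\le W/16$ and $W/14-W/16\ge\lambda$.

Let $t(J)$ count the equations with at least one of their cells in $J$. Let $u(J)$ count those with all of their cells in $J$. Each edge of $\partial J$ is used by at least $W/14$ equations from either side. Therefore
$$t(J)-m(J)\ge g(J)+\tfrac W{14}|\partial J|\ge\chi\,(E-m)+\lambda|\partial J|,$$
$$u(J)-m(J)\le g(J)-\tfrac W{14}|\partial J|\le\chi\,(E-m)-\lambda|\partial J| .$$

For the first claim, consider the vectors $x$ whose set of nonzero cells is $J\neq\emptyset$. There are at most $2^{m(J)}$ of them, and each satisfies $Ax=0$ with probability $2^{-t(J)}$. For the second claim, consider the nonempty sets of equations whose cells have union $J$. There are at most $2^{u(J)}$ of them, and each sums to zero with probability $2^{-m(J)}$.

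In both cases a proper subset $J$ contributes at most $2^{-\lambda|\partial J|}$ to the failure probability, and the set of all cells contributes at most $2^{-\lambda}$. The graph is connected, so $\partial J$ determines $J$ up to complement. The failure probability is thus at most
$$2^{-\lambda}+2\sum_{k\ge1}(13V2^{-\lambda})^k=O(V2^{-\lambda}).\qquad∎$$

An equation that is the only reader of its tail bit cannot take part in a linear dependency. It remains to bound the number of the other equations.

**Lemma 5.** *Let each of $k$ equations pick a tail bit independently and uniformly from a range of size at least $2k^2$. With probability at least $1-2^{-\lambda}$, at most $2\lambda$ of them share their bit with another one.*

*Proof.* Otherwise at least $\lambda$ equations pick a bit that was picked before. This has probability at most $\binom k\lambda(2k)^{-\lambda}\le2^{-\lambda}$. ∎

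### 4.2 Space and Time of the Cascade

We now choose the heights, given a parameter $1\le\rho\le\sqrt n$. Let $s=\lceil3\log_2w\rceil$, so that $w^6\le4^s\le4w^6$. Let $H^*=\min(H,\lfloor\log_4\rho\rfloor)$.

If $H^*<s$, we set $d=0$. Otherwise we start from $H^*$ and repeatedly halve and round up until the value is below $2s$. The resulting sequence is $H_d,\dots,H_1$. We obtain $d=O(\log w)$ and, if $d\geq1$,
$$s\le h_0<2s,\qquad s\le h_i\le H_i\quad(1\le i<d).\tag{1}$$

Level $i$ has between $w^{3i}4^{-H_i}16^H$ and $\frac43$ times that many cells. By (1) these numbers decrease by a factor of at least $w^3$ per level. The total number of tickets therefore lies between $640\cdot16^H$ and $3\cdot640\cdot16^H$. An instance on level $i\ge1$ inherits at most $16^{H-H_i}$ keys, which is at most one per cell. Hence every load satisfies
$$C\lambda\le640\mu\le W\le640\mu+1=O(w).$$

**Lemma 6.** *With probability $1-O(N2^{-\lambda})$ all blocks are balanced, all blocks on levels $i<d$ are exact with $O(w)$ link equations per root cell, and all blocks on level $d$ have full row rank.*

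*Proof.* We use the following Chernoff bound. A sum of independent indicators with mean at most $M$, where $M\ge3\lambda$, deviates from its mean by more than $\sqrt{3M\lambda}$ with probability at most $2\exp(-\lambda)$.

We apply it separately to the input keys and to the inherited keys. The set of inherited keys of an instance is independent of the hash function that places them. For a subtree of height $j$, take $M=\frac43W16^j$. The two deviations add up to at most $4\cdot4^j\sqrt{W\lambda}\le\varepsilon W4^j/8$. Cells and ports are treated in the same way with $j=0$. Thus all blocks are balanced.

The number of link equations of a root cell has mean $\mu\in[2\varepsilon(W-1),2\varepsilon W]$. By the same bound it lies between $\frac32\varepsilon W$ and $\frac94\varepsilon W$. By Lemma 5, at most $2\lambda$ of these equations share a tail bit. So far we have excluded $O(N)$ events of probability $O(2^{-\lambda})$ each.

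The coefficients of a block are independent of its set of equations and of their homes, ports and tail bits. We may therefore use Lemma 4. Consider a block of height $h$ on a level $i<d$. Counting all equations,
$$E-m\ge\left(\tfrac32-\tfrac18-1\right)\varepsilon W4^h\ge\lambda ,$$
so $A$ has full column rank. A dependency among the rows of $(A\,|\,T)$ can involve only regular equations and link equations that share a tail bit. Their number $E'$ satisfies
$$E'-m\le\left(\tfrac18-1\right)\varepsilon W4^h+2\lambda4^h+1\le-\lambda .$$
These rows are therefore independent already in $A$, and the block is exact.

On level $d$ we have $E=m-\lambda$ and $|m-WV|\le\varepsilon W4^h/8+\lambda$, so Lemma 4 applies directly. The failure probabilities from Lemma 4 sum to $O(N2^{-\lambda})$. ∎

The construction aborts if one of these properties fails. Next we bound the work per block.

**Lemma 7.** *A block of height $h$ takes time $O(w^84^{\omega h})$, not counting the construction of child instances.*

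*Proof.* We process the tree from the leaves upwards. At a node $\nu$ of height $j$, we collect the unprocessed equations that involve $\nu$, including those handed up from below. They involve only the variables of $\nu$ and of its parent, or of the tail if $\nu$ is the root.

We compute an echelon form with the variables of $\nu$ first. Rows with a pivot in $\nu$ are kept for back substitution. The other nonzero rows are handed to the parent, and their number is at most the parent's number of variables. Below the root, the matrices therefore have $O(w4^j)$ rows and columns. Since $\omega>2$, they take time
$$\sum_{j<h}16^{h-j}\,O\big((w4^j)^\omega\big)=O(w^\omega4^{\omega h}).$$

At the root the matrix has $O(w^34^h)$ rows and columns. The rows left over form the system on the tail from Lemma 1. One more echelon form yields the stuck indices and their affine functions. This takes time $O(w^{3\omega}4^{\omega h})$, and $3\omega<8$. Evaluating these functions, querying the children and substituting back take no longer. Variables of $x$ without a pivot are set to zero. ∎

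Combining these lemmas gives a structure with near-linear construction time.

**Theorem 8.** *A cascade for $w^5\le N\le n$ keys uses $N+O(w^{3d+1}\rho)=N+\rho\,n^{o(1)}$ bits and has constant query time. Its construction succeeds with probability $1-O(N2^{-\lambda})$ and takes time*
$$O(Nw^{14})+n^{\omega/2+o(1)}/\rho^{\,\omega-1}.$$

*Proof.* Correctness follows from Lemmas 1 and 6.

*Space.* Let $\sigma$ be the total number of stuck indices. Each produces one inherited key, so there are $N+\sigma$ equations in total. An exact block stores one bit per equation minus one bit per stuck index. A block on level $d$ stores one bit per equation plus $\lambda$ bits. Together the blocks store $N+\lambda R_d$ bits. There are at most $2R_d\le2w^{3d}\rho$ headers.

*Queries.* We number the tickets by level, instance, block and cell. The level of a ticket is found with a fusion tree on the $d+1$ level boundaries [10]. The instance, block and cell are found by division. A block has $4^h(4^{h-j+1}-1)/3$ cells of height at least $j$, so the height of a cell follows from a most significant bit computation [10]. All of this takes constant time. The query then reads at most three cells of $O(w)$ bits.

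*Construction.* By Lemma 7, level $i$ takes time
$$O\big(R_i16^{H-H_{i+1}}w^84^{\omega h_i}\big)=O(16^Hw^8F_i),\qquad F_i=w^{3i}\,4^{(\omega-2)h_i-H_i}.$$
Recall that $16^H\le N/w$ and $\omega-2\le\frac12$. There are three cases.

- If $i=0$ and $h_0<2s$, then $F_0\le4^s=O(w^6)$.
- If $i\ge1$ and $h_i\le H_i$, then $F_i\le w^{3i}4^{-H_i/2}\le1$, because $H_i\ge is$.
- By (1), the only remaining case is $i=d$ with $H^*=\lfloor\log_4\rho\rfloor$. Then $4^{H_d}=\Omega(\rho/w^6)$, also if $d=0$. This gives
$$16^HF_d=w^{3d}\,4^{\omega H-(\omega-1)H_d}\le n^{\omega/2+o(1)}/\rho^{\,\omega-1}.$$

Summing over the $O(\log w)$ levels proves the bound. ∎

### 4.3 Linear Construction Time

We now remove the factor $w^{14}$. Consider an instance with $w^5\le N\le n$ keys that uses chains.

**Lemma 9.** *With probability $1-O(N2^{-\lambda})$, all chains are exact and each layer has at most $2WV$ equations. In this case the children inherit $O(N/w^{1/9})$ keys in total.*

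*Proof.* The first parts of the equations of one layer form a tree block with $m'$ bits and load $W$. It is balanced by the Chernoff bound used for Lemma 6. It thus has at most $2WV$ and at least $WV-\varepsilon W4^h/8\ge m'+\lambda$ equations. By Lemma 4 it has full column rank.

Suppose that $(x_1,\dots,x_L)\ne0$ lies in the kernel of $A$. Let $j$ be the last index with $x_j\ne0$. The slot parts of layer $j$ vanish on this vector. Hence $x_j$ lies in the kernel of the tree block of layer $j$, a contradiction. So $A$ has full column rank.

A chain has at most $G:=2(L+1)WV\le w^5$ equations. By Lemma 5, at most $2\lambda$ of them share a tail bit, and only these can take part in a dependency. Each has independent uniform coefficients on a cell of at least $W/2$ bits. A dependency therefore exists with probability at most $2^{2\lambda-W/2}\le2^{-\lambda}$.

By Lemma 1, the number of inherited keys is
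$$N-KLm'\le N\Big(\frac1{L+1}+\frac{\varepsilon4^h}{V}\Big)=O(N/w^{1/9}).\qquad∎$$

Again the construction aborts if this event fails. Call a chain *easy* if the following three conditions hold.

- No two equations share a tail bit.
- Layer 0 has full column rank on $x_1$.
- For each slot of $x_2,\dots,x_L$, the slot parts in that slot have rank $b$.

**Lemma 10.** *The probability that a given chain has at most $G$ equations and is not easy is $O(G^2/w^{20})$.*

*Proof.* The first condition fails with probability at most $G^2/w^{20}$. The second fails with probability $O(V2^{-\lambda})$, as in the previous proof.

The number of equations in a slot is binomial with mean $bWV/m'\ge(1+\eta)b$, where $\eta=\Theta(w^{-1/9})$. It is below $(1+\eta/2)b$ with probability $\exp(-\Omega(\eta^2b))=\exp(-\Omega(w^{1/9}))$. Otherwise the rank is below $b$ with probability at most $2^{-\eta b/2}$. A union bound over the at most $G$ slots finishes the proof. ∎

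**Lemma 11.** *Assume that the children answer queries in constant time. After a one-time precomputation of $n^{o(1)}$ time, an instance that uses chains is built in expected time $O(N)+w^{O(1)}$, not counting the construction of its children.*

*Proof.* We bucket sort the equations by tail index and chain. In step $i$ of spilling we visit only those chains in which some equation reads $y_i$. The other tail bits are irrelevant.

For an easy chain we maintain, for each slot, an echelon form of the equations inserted so far. It occupies $b(b+1)=O(w^{2/3})$ bits. A table of size $n^{o(1)}$ supports the following operations in constant time: test whether a new row is dependent, return the value implied for a dependent row, insert an equation, and read off the solution.

Layer 0 of an easy chain is an exact block by itself. We handle it by Gaussian elimination in time $O((WV)^3)$. This is $O(G)$, because $(WV)^2=O(w^{22/9})$ and $L=w^3$. Once its tail bits are fixed, $x_1$ is known.

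Suppose that $x_j$ is known for some $1\le j<L$, and consider the next equation of layer $j$. We evaluate its first part in constant time. If its slot part depends on the rows already inserted, then its tail bit is stuck and the table gives the required value. Otherwise we wait until the child is built, query the tail bit and insert the equation. After layer $j$ all slots of $x_{j+1}$ have rank $b$, so $x_{j+1}$ is known. In layer $L$ the tail bit of every equation is stuck, and its value follows from $x_L$. Exactly $Lm'$ equations are not stuck, as in Lemma 1. An easy chain therefore takes time $O(G)$.

The same procedure without right sides tests whether a chain is easy. A chain that is not easy is handled by Gaussian elimination on the stored bits and the tail bits that occur, in time $O(G^3)$. By Lemma 10 its expected cost is $O(G^5/w^{20})=O(G)$. Finally, $KG=2N$. ∎

We are ready to prove the main result.

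**Theorem 12.** *For every $1\le\rho\le\sqrt n$ there is a retrieval data structure for $n$ keys with constant worst-case query time that uses $n+\rho\,n^{o(1)}$ bits. Its construction succeeds with probability $1-O(n^{-3})$ and takes expected time*
$$O(n)+n^{\omega/2+o(1)}/\rho^{\,\omega-1}.$$

*Proof.* We use chains on the first 126 levels of the recursion. Each child below these levels is stored in a cascade. Every input with fewer than $w^5$ keys is padded.

A chain has $O(w^{23})$ tail bits. Hence there are only $w^{O(1)}$ chain instances, cascades and dummy keys. By Lemma 9 the total number of keys shrinks by a factor of $\Omega(w^{1/9})$ per level. The cascades therefore receive $O(n/w^{14})$ keys in total. The time bound follows from Lemma 11 and Theorem 8.

By Lemma 1, the chains of an instance store exactly one bit per key minus one bit per key passed on. The redundancy thus consists of $w^{O(1)}$ bits for headers and padding, plus $\rho\,n^{o(1)}$ bits per cascade. A query evaluates one equation on each of the 126 levels and queries one cascade. The failure probabilities sum to $O(n2^{-\lambda})=O(n^{-3})$. ∎

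After a failure we restart with the next hash seed. Storing the seed takes $O(1)$ bits in expectation. The two ends of the trade-off are as follows.

**Corollary 13.** *Retrieval with constant worst-case query time is possible with*

1. *$n+O(n^{0.136})$ bits and $O(n)$ expected construction time, and with*
2. *$n+O(\log n)$ bits and $O(n^{1.186})$ expected construction time.*

*If the exponent of matrix multiplication over $\mathbb F_2$ is 2, then linear time suffices for $n+O(n^\delta)$ bits, for every constant $\delta>0$.*

*Proof.* The time in Theorem 12 is linear if $\rho=n^\gamma$ for a constant $\gamma>(\omega-2)/(2\omega-2)$. For $\omega=2.3714$ this threshold is below $0.1355$, and it tends to 0 as $\omega$ tends to 2.

For the second item, use the cascade directly with $\rho=1$. Then $d=0$, and there is a single block with $n+\lambda$ bits and one header. By Lemma 7 it is built in time $O(w^8n^{\omega/2})$. ∎

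## 5 Partitioning

We remove the assumption of free random hash functions with the split-and-share technique [6]. It needs the following result of Pagh and Pagh.

**Lemma 14** ([20]). *For every $k$ and every constant $c$ there is a family of hash functions from $O(1)$ words to $O(1)$ words with the following properties. A function is sampled in expected time $O(k)$, occupies $O(k)$ words and is evaluated in constant time. On any fixed set of $k$ arguments it is fully random, except with probability $O(k^{-c})$.*

**Corollary 15.** *For keys of $O(\log n)$ bits there is a retrieval data structure with constant worst-case query time and $O(n)$ expected construction time that uses $n+O(n^{0.54})$ bits, including all hash functions and tables.*

*Proof.* Split the keys into $p=\Theta(n^{0.463})$ parts with a pairwise independent hash function. By Chebyshev's inequality, all parts have between $n/(2p)$ and $2n/p$ keys, except with probability $O(p^2/n)=o(1)$. We apply the first item of Corollary 13 to each part and store a pointer to it.

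The construction for one part hashes the keys of that part, dummy keys and inherited keys. A dummy or inherited key can be named by a path of at most 126 tail indices and a number of size $O(n/p)$. In a cascade, this number indexes the pair of instance and parent block. All arguments therefore lie in a set of size $k=(n/p)\operatorname{polylog}n$ that is fixed in advance.

All parts share one function from Lemma 14. We reduce its values modulo the required ranges, which changes the distribution by a polynomially small amount. By a union bound, all parts succeed with probability $1-o(1)$. By Markov's inequality, with constant probability they also finish within a suitable linear time bound. Otherwise we restart with new hash functions.

The parts have redundancy $O(p\,(n/p)^{0.136})$ in total, and the shared function takes $O(k\log n)$ bits. Both terms are $O(n^{0.54})$. ∎

## 6 Conclusion and Future Work

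Spillway shows that linear construction time and constant query time are compatible with polynomially small space overhead. It recovers the freedom in the tails of the blocks by the substitution of MorphisHash, one coordinate at a time.

The result is asymptotic. Its constants and polylogarithmic factors are very large, and we have not implemented it. We do not reach logarithmic redundancy in linear time. In our construction the obstacle is a dense system of dimension about $\sqrt n$ at the root of the last tree block. It would be interesting to avoid this system, and to obtain the exponent $0.136$ without free randomness.

## A Other Applications

### A.1 Longer Values and Filters

**Problem Statement.** In $r$-bit retrieval each key has a value of $r=O(\log n)$ bits. A static filter with error $2^{-r}$ accepts every key of $S$ and accepts any other key with probability at most $2^{-r}$.

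**The Construction.** We use one structure from Corollary 13 for each of the $r$ bits. For a filter we follow [5]. The value of a key is an independent random fingerprint, and a query accepts if the retrieved value equals the fingerprint.

**Analysis.** Both structures use $rn+O(rn^{0.136})$ bits, are built in expected time $O(rn)$ and answer queries in time $O(r)$. The fingerprint of a key outside $S$ is independent of the stored data, so the error is $2^{-r}$.

For retrieval this query time is optimal. Hu et al. [13] show that $t$ probes to words of $\Theta(\log n)$ bits require redundancy $\lfloor n\exp(-O(t\log n/r))\rfloor$, for universes of size between $2n$ and $n^{O(1)}$. Redundancy $n^{1-\Omega(1)}$ thus forces $t=\Omega(r)$.

### A.2 A Binary Fountain Code

**Problem Statement.** A fountain code turns a message of $n$ bits into a stream of independently generated parity bits. The receiver should decode from slightly more than $n$ of them, where losses are independent of the randomness of the code. LT codes decode in near-linear time from $\tilde O(\sqrt n)$ additional bits [19]. Windowed codes need fewer additional bits and decode in time $O(n^{3/2})$ [22].

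**The Construction.** The message is the vector $x$ of one tree block with $m=n$. Its height is the largest one for which $W=(n+\lambda)/V\ge C\lambda$. Each transmitted bit is the value of an independent regular equation, and so depends on $O(\log n)$ message bits.

**Analysis.** Any $n+\lambda$ received equations form a balanced block with load $W$, by the Chernoff bound used for Lemma 6. By Lemma 4 they determine $x$. Both statements hold with probability $1-O(n^{-3})$. The elimination in Lemma 7 discards dependent rows and finds $x$. Hence $O(\log n)$ additional bits suffice to decode in time $O(n^{1.186})$.
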